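\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\DFA}[1]{\mathrm{2DFA}(#1)}
\newcommand{\NFA}[1]{\mathrm{2NFA}(#1)}
\newcommand{\coNFA}[1]{\mathrm{co2NFA}(#1)}
\newcommand{\AFA}[1]{\mathrm{2AFA}(#1)}
\newcommand{\Pred}[2]{\mathbf{Pred}^{\textnormal{#1}}(\mathfrak{m}_{#2})}
\newcommand{\Decode}{\textnormal{\textsc{Decode}}}
\newcommand{\addr}{\mathrm{addr}}
\newcommand{\lta}{\mathtt{a}}
\newcommand{\ltb}{\mathtt{b}}
\newcommand{\ltt}{\mathtt{t}}
\newcommand{\ltf}{\mathtt{f}}
\newcommand{\lto}{\mathord{\vee}}

\begin{document}

\title{Nondeterminism is Essential for Two-Way Two-Head Automata}
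\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that nondeterministic two-way finite automata with two heads recognise more languages than deterministic ones. This settles the first non-trivial case of the determinisation problem for two-way $k$-head automata, which goes back to the 1970s. The separating language is explicit and is decided unambiguously in linear time. No deterministic two-head automaton accepts it, even if its heads can sense each other. It follows that the deterministic and nondeterministic interaction graphs models over the microcosm $\mathfrak{m}_2$ have different predicates. For every $k\geqslant 3$ we obtain the separation under the Strong Exponential Time Hypothesis. Without any hypothesis, we show that alternation is stronger than determinism for every fixed number $k\geqslant 2$ of heads.
\end{abstract}

\section{Introduction}

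Whether nondeterminism adds power to a resource-bounded machine is one of the oldest questions of complexity theory. Two-way finite automata with $k$ heads give a precise form of it for small space. Their deterministic and nondeterministic classes, $\DFA{k}$ and $\NFA{k}$, form two strict hierarchies \cite{monien}, whose unions are $\mathsf{L}$ and $\mathsf{NL}$ \cite{hartmanis}. With one head, both classes consist of the regular languages. For $k\geqslant 2$, Sudborough showed in 1975 that $\DFA{k}=\NFA{k}$ would imply $\mathsf{L}=\mathsf{NL}$ \cite{sudborough}. Whether the two classes differ is listed as an open problem by Holzer, Kutrib and Malcher \cite[Section 2]{hkm}. To our knowledge it had not been settled for any $k\geqslant 2$.

The same classes appear in the semantics of linear logic. Seiller \cite{seiller-nda} characterised the class $\coNFA{k}$ of complements of languages in $\NFA{k}$ by a group action on a measure space, the \emph{microcosm} $\mathfrak{m}_k$. He gave analogous descriptions of $\DFA{k}$ and $\NFA{k}$ \cite{seiller-towards,seiller-prob}. The purpose of that programme is to obtain separations by treating programs as dynamical systems. We prove one such separation here, by an elementary argument about first-return maps.

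Determinism has been separated from nondeterminism in several weaker models. Yao and Rivest did so for one-way multihead automata \cite{yaorivest}, and Bebj\'ak and \v{S}tef\'anekov\'a for two-way automata with a bound on the number of reversals \cite{bebjak}. The closest result is Chrobak's separation for two-way automata with one head and one counter \cite{chrobak}. It builds on a technique of \v{D}uri\v{s} and Galil, whose work also shows that deterministic automata are strictly weaker with a counter than with a second head \cite{durisgalil}. The recently announced exponential lower bound for the Sakoda--Sipser problem \cite{openai} concerns the number of states of one-head automata, and does not separate classes of languages.

\subsection*{Contributions and Outline}

Our main result is that $\DFA{2}$ is strictly contained in $\NFA{2}\cap\coNFA{2}$. The deterministic automaton is subject to no restriction on time or reversals, and its heads may sense each other. Two further results concern the higher levels. First, an equality $\DFA{k}=\NFA{k}$ with $k\geqslant 3$ would refute the Strong Exponential Time Hypothesis. Second, $\DFA{k}$ is strictly contained in the alternating class $\AFA{k}$ of King \cite{king} for every $k\geqslant 2$. We do not obtain an unconditional separation of $\DFA{k}$ from $\NFA{k}$ for $k\geqslant 3$. Nor do we separate $\mathsf{L}$ from $\mathsf{NL}$, since a simulation there may use more heads.

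The proof uses inputs $x\lta^n$ with $n$ much larger than $|x|$. A head placed far inside the block $\lta^n$ stores a large number. If the other head then visits $x$, a deterministic automaton has no way to let that number select the letter to be read. The effect of the visit depends only on $O(\log|x|)$ bits of information about $x$. A nondeterministic automaton can guess a position of $x$, add it to the stored number, and check afterwards that it was the position required.

Several ingredients are classical. Summarising the visits to a prefix goes back to Shepherdson \cite{shepherdson}, and treating large and small counter values separately to \v{D}uri\v{s} and Galil \cite{durisgalil}. Heads serve as arithmetic registers as in the work of Minsky \cite{minsky} and Monien \cite{monien}. The last step counts subfunctions in the manner of Ne\v{c}iporuk \cite{neciporuk}.

Section~\ref{sec:defs} fixes the definitions. Section~\ref{sec:upper} describes the separating language and its nondeterministic automaton. Section~\ref{sec:lower} translates deterministic automata into small branching programs and proves the lower bound. Section~\ref{sec:higher} treats more heads. The conclusion collects the results and reads them in terms of interaction graphs.

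\section{Automata and Branching Programs}\label{sec:defs}

\subsection{Basic Definitions}

An input $w$ is written between two end-markers $\vdash$ and $\dashv$, on cells $0,\dots,|w|+1$.

\begin{definition}[Automata]
A \emph{$k$-head automaton} has a finite set $Q$ of states and $k$ two-way read-only heads. The heads start on cell $0$ and never leave the tape. A transition depends on the state and the $k$ scanned symbols. It changes the state and moves at most one head by one cell. If transitions may also depend on which heads occupy the same cell, the automaton is \emph{sensing}. A \emph{configuration} consists of a state and the $k$ head positions.

There are two halting states, \emph{accept} and \emph{reject}. A word is accepted if some run reaches \emph{accept}. An automaton is \emph{deterministic} if exactly one transition applies to each non-halting configuration.
\end{definition}

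Simultaneous moves can be performed one after the other, so the convention of moving one head at a time loses no generality. We write $\DFA{k}$ and $\NFA{k}$ for the classes of languages accepted by deterministic and by arbitrary non-sensing $k$-head automata. In an \emph{alternating} automaton the states are either existential or universal, and a word is accepted if it has a finite accepting computation tree. Non-sensing alternating automata define the class $\AFA{k}$. All our lower bounds hold for sensing automata, and all the automata we construct are non-sensing.

\begin{definition}
A run \emph{aborts} if it ends in a non-halting configuration to which no transition applies. An automaton \emph{decides a language unambiguously} if, on each input, all runs are finite, exactly one does not abort, and that run gives the correct answer.
\end{definition}

A language decided unambiguously with $k$ non-sensing heads lies in $\NFA{k}\cap\coNFA{k}$, since the halting states can be exchanged.

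\subsection{Programs and First Returns}

\begin{definition}[Branching programs]
Let $\Gamma$ be a finite alphabet. A \emph{branching program} over $\Gamma^s$ has finitely many nodes and two sinks, \emph{accept} and \emph{reject}. One node or sink is initial. Each node is labelled by a position $i\in\{1,\dots,s\}$ and has one successor for each letter. On input $x$, the program follows the successor given by $x_i$. It accepts if it reaches the sink \emph{accept}. Cycles are allowed, and the \emph{size} is the number of nodes.
\end{definition}

Programs of size at most $r$ accept at most
\begin{equation}\label{eq:count}
(r+2)\bigl(s\,(r+2)^{|\Gamma|}\bigr)^{r}
\end{equation}
different subsets of $\Gamma^s$.

We obtain programs from \emph{procedures}. These are defined in the same way, except that they may also have \emph{silent} nodes, which read nothing and have a single successor. The other nodes are called \emph{reading} nodes.

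\begin{lemma}[First return]\label{lem:return}
A procedure with $r$ reading nodes is equivalent to a branching program of size $r$, which can be computed from it in polynomial time.
\end{lemma}

\begin{proof}
Follow the path from each silent node to the first reading node or sink. Redirect there all arrows into the silent node, including the initial arrow. If the path remains among silent nodes forever, redirect these arrows to \emph{reject}.
\end{proof}

\section{Tables, Registers, Lookups}\label{sec:upper}

\subsection{Representation of Tables}

Fix an integer $\gamma\geqslant 2$ and let $\beta=3\gamma$. Digits are taken in base $\beta$ and numbered from the least significant one. The \emph{address} of a binary word $u=u_0\dots u_{d-1}$ is
\[
\addr(u)=\sum_{j<d}\gamma(1+u_j)\beta^j .
\]
The addresses of non-empty words are thus the positive integers all of whose digits are $\gamma$ or $2\gamma$. Let $s_d=\addr(1^d)$. Then $s_d<\beta^d$, and $\addr(u)\leqslant s_d$ if and only if $|u|\leqslant d$.

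\begin{definition}[Tables]
Let $\Gamma=\{\ltt,\ltf,\lto,\bullet,\circ\}$. A \emph{table of depth $d\geqslant 1$} is a word $x\in\Gamma^{s_d}$ which carries
\begin{itemize}
\item a letter $x(u)\in\{\ltt,\ltf,\lto\}$ at position $\addr(u)$, for each $u$ of length $d$;
\item the letter $\bullet$ at position $\addr(u)$, for each $u$ with $1\leqslant|u|<d$;
\item the letter $\circ$ at all other positions.
\end{itemize}
\end{definition}

Tables of depth $d$ correspond bijectively to maps $\{0,1\}^d\to\{\ltt,\ltf,\lto\}$.

\subsection{Heads as Registers}

Consider an input $x\lta^n$, where $x\in\Gamma^s$ and $\lta\notin\Gamma$. We keep one head spare and regard each of the others as a \emph{register}, whose value is its position. The following operations are deterministic. Each starts by sending the spare head to cell $0$.
\begin{itemize}
\item \emph{Remainder.} Move the register's head to cell $0$ while the spare head advances at the same speed. The two heads exchange roles, and the finite control learns the value modulo any fixed constant.
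\item \emph{Division by $\beta$.} Do the same, but advance the spare head only once every $\beta$ moves. The value $r$ becomes $\lfloor r/\beta\rfloor$.
\item \emph{Adding $s$, $n$ or $\lfloor n/\beta\rfloor$.} Let the spare head cross $x$ or $\lta^n$ while the register's head advances at the appropriate speed. We only use this when the result fits on the tape.
\end{itemize}
A register is zero when its head scans $\vdash$.

There is a single nondeterministic operation, the \emph{lookup}. The spare head moves right from cell $0$, and the register's head moves right at the same speed. Whenever the spare head scans $\ltt$, $\ltf$ or $\lto$, the automaton may stop and record that letter. If it declines to stop before the spare head leaves $x$, the run aborts.

\begin{lemma}[Lookup]\label{lem:lookup}
Let $x$ be a table of depth $d$. Suppose a register holds $r\leqslant n$, and all digits $r_j$ of $r$ are smaller than $\gamma$. A lookup then has exactly one non-aborting outcome for each $u\in\{0,1\}^d$. In this outcome the recorded letter is $x(u)$, and the $j$-th digit of the register is
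\[
r_j+\gamma(1+u_j)\quad\text{if } j<d,\qquad\qquad r_j\quad\text{if } j\geqslant d .
\]
\end{lemma}

\begin{proof}
The possible stopping positions are the numbers $\addr(u)$ with $|u|=d$. The new value $r+\addr(u)$ is at most $n+s_d$, so it fits on the tape. No carry occurs, because $r_j+2\gamma<\beta$.
\end{proof}

\subsection{The Decoding Language}

In this subsection $\gamma=2$ and $\beta=6$. Let $x$ be a table of depth $d$, and let $n\geqslant 1$ have all its digits in $\{0,1\}$. Let $m$ be least such that $n<6^{dm}$. Cut the first $dm$ digits of $n$ into consecutive \emph{blocks} $u^1,\dots,u^m\in\{0,1\}^d$. The word $x(u^1)\cdots x(u^m)$ is the \emph{decoding of $n$ by $x$}.

\begin{definition}
The language $\Decode$ consists of the words $x\lta^n$, with $x$ and $n$ as above, such that the decoding of $n$ by $x$ has a factor in $\lto\,\ltt^*\,\lto$.
\end{definition}

One may think of $n$ as a formula in disjunctive normal form, and of $x$ as giving the truth values of its literals.

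\begin{example}
For $d=2$, the words $00$, $10$, $01$, $11$ have addresses $14$, $16$, $26$, $28$. The number $n=1+6+6^4+6^5$ has blocks $11$, $00$, $11$. If $x(11)=\lto$ and $x(00)=\ltt$, its decoding is $\lto\ltt\lto$, so $x\lta^n\in\Decode$.
\end{example}

\begin{proposition}\label{prop:upper}
A non-sensing two-head automaton decides $\Decode$ unambiguously, and all its runs have linear length.
\end{proposition}

\begin{proof}
The automaton first makes four deterministic checks, and rejects if one fails.
\begin{enumerate}
\item The input has the form $x\lta^n$ with $x\in\Gamma^s$ and $s,n\geqslant 1$.
\item All digits of $s$ equal $4$, and all digits of $n$ lie in $\{0,1\}$. To check this, it loads each number into the register and divides repeatedly. Hence $s=s_d$ for some $d\geqslant 1$.
\item For $1\leqslant i\leqslant s$, we have $x_i\neq\circ$ if and only if $i\bmod 6\in\{2,4\}$ and cell $\lfloor i/6\rfloor$ does not carry $\circ$. This takes one pass, with the heads on cells $i$ and $\lfloor i/6\rfloor$. By induction on $i$, it says that $x_i\neq\circ$ exactly when $i$ is an address.
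\item An address carries $\bullet$ if and only if it is at most $\lfloor s/6\rfloor=s_{d-1}$. To check this, it places a head on that cell and scans to the left, then places it there again and scans to the right.
\end{enumerate}
The checks succeed exactly when $x$ is a table and $n$ has the required form.

The automaton then loads $n$ and repeats the following round until the register is zero. It performs a lookup. Then, as long as the lowest digit of the register is at least $2$, it aborts if that digit is $3$ or $4$, and divides by $6$ otherwise.

Suppose a round starts with a value $r\leqslant n$ whose digits are in $\{0,1\}$, and the lookup selects $u$. By Lemma~\ref{lem:lookup}, the digits in positions $j<d$ become $r_j+2+2u_j$, and the others remain in $\{0,1\}$. The number $r_j+2+2u_j$ is $2$ or $5$ if $r_j=u_j$, and is $3$ or $4$ otherwise. So exactly one choice survives, namely $u=r_0\dots r_{d-1}$. It records $x(u)$ and leaves $\lfloor r/6^d\rfloor$ in the register.

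The unique surviving run therefore records the letters of the decoding in order. The finite control tests for a factor in $\lto\,\ltt^*\,\lto$ and answers accordingly.

Each division shrinks the register by a factor $6$. Hence the checks take $O(n+s)$ steps, and round $i$ takes $O(n/6^{d(i-1)}+s)$ steps. The total is $O(n+ms)$. This is $O(n+s)$, because $n\geqslant 6^{d(m-1)}\geqslant(m-1)6^d\geqslant(m-1)s$.
\end{proof}

\section{Separating Determinism from Nondeterminism}\label{sec:lower}

\subsection{Automata as Programs}

On an input $x\lta^n$ with $x$ short, a $k$-head automaton has about $n^k$ configurations. We show that if it is deterministic, its dependence on $x$ is captured by a program with about $n^{k-2}$ nodes.

Fix a deterministic sensing automaton $D$ with $k\geqslant 2$ heads and state set $Q$. Constants in this subsection depend only on $D$. Fix $s\geqslant 2$ and $n\geqslant 1$, and consider the inputs $x\lta^n$ with $x\in\Gamma^s$. Let
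\[
h=|Q|(s+1),\qquad e=s+n+1 ,
\]
so that the right end-marker is on cell $e$. We call the cells $0,\dots,s$ the \emph{zone}.

\begin{definition}
A configuration is
\begin{itemize}
\item \emph{outer} if no head is in the zone;
\item \emph{isolated} if exactly one head is in the zone, and the other heads are at distance more than $h$ from cell $s$, from cell $e$, and from one another;
\item \emph{critical} otherwise.
\end{itemize}
\end{definition}

This classification does not depend on $x$.

\begin{lemma}\label{lem:critical}
There are $O\bigl(s^2(n+s)^{k-2}\bigr)$ critical configurations.
\end{lemma}

\begin{proof}
In a critical configuration, some head is in the zone. In addition, either a second head lies in $[0,s+h]\cup[e-h,e]$, or two other heads are within distance $h$ of each other. Choose the state and the names of the heads concerned. The first head has $s+1$ possible positions. One more head has $O(s)$ possible positions once the remaining $k-2$ are placed.
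\end{proof}

Next we describe what happens from an isolated configuration. Its \emph{type} is the triple $z=(i,q,p)$, where $i$ is the head in the zone, $q$ is the state, and $p$ is the position of head $i$.

For any triple $z\in\{1,\dots,k\}\times Q\times\{0,\dots,s\}$, define the \emph{free run} from $z$ as follows. We apply the transitions of $D$ with head $i$ reading the zone, and pretend that every other head scans $\lta$ and that no two heads coincide. We keep track of the displacement of the heads, a vector in $\mathbb{Z}^k$. The free run stops when it reaches a halting state or when head $i$ leaves the zone. It depends on $x$ and $z$, but not on $n$.

There are only $h$ pairs consisting of a state and a position in the zone. So the free run either stops within $h$ steps, or has the same pair at two times $t_1<t_2\leqslant h$.

\begin{definition}[Summaries and profiles]
If the free run from $z$ stops, its \emph{summary} $\sigma_x(z)$ consists of its last state and its total displacement. Otherwise, take the first repetition $t_1<t_2$. The summary then consists of the state $q'$ at time $t_1$, the displacement $\mu$ from time $0$ to $t_1$, and the displacement $\Delta$ from time $t_1$ to $t_2$.

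The \emph{profile} of $x$ is the list of the summaries $\sigma_x(i,q,s)$, for $1\leqslant i\leqslant k$ and $q\in Q$.
\end{definition}

A summary occupies $O(\log s)$ bits. It can be computed from $z$ with $O(\log s)$ bits of memory and read access to $x$, by replaying the free run for each candidate pair $t_1<t_2\leqslant h$. The same holds for the profile, which consists of $k|Q|$ summaries.

\begin{lemma}[Skipping]\label{lem:skip}
Let $C$ be an isolated configuration of type $z$. From $s$, $n$, $C$ and $\sigma_x(z)$, and without reading $x$, one can either decide whether the run from $C$ accepts, or find a later configuration of this run which is not isolated. This takes $O(\log(ns))$ bits of memory.
\end{lemma}

\begin{proof}
At most one head moves in each step. So during $h$ steps from an isolated configuration, the heads that started outside the zone stay strictly between cells $s$ and $e$ and do not meet. They cannot meet the remaining head while it is in the zone. Hence the true run agrees with the free run for $h$ steps, or until the free run stops.

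If the free run stops, its summary gives the configuration reached. That configuration is halting or outer.

Otherwise, let $(q',\mu,\Delta)$ be the summary. For $j\geqslant 0$, let $C_j$ have state $q'$ and the head positions of $C$ translated by $\mu+j\Delta$. The run from $C$ reaches $C_0$. Suppose it reaches $C_j$ and that $C_j$ is isolated. The vector $\Delta$ does not move the head in the zone, so the type of $C_j$ is the triple that occurs at times $t_1$ and $t_2$. The free run from this triple returns to it after $t_2-t_1\leqslant h$ steps, with displacement $\Delta$. By the first paragraph, the true run reaches $C_{j+1}$.

We therefore output the first $C_j$ that is not isolated. If $\Delta\neq 0$ there is one, since the tape is finite. If $\Delta=0$ and $C_0$ is isolated, the run is infinite and does not accept.
\end{proof}

\begin{theorem}\label{thm:program}
Let $D$ be a deterministic sensing automaton with $k\geqslant 2$ heads. There is a constant $c\geqslant 1$ such that, for all $s\geqslant 2$ and $n\geqslant 1$, the set
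\[
\{x\in\Gamma^s \mid D \text{ accepts } x\lta^n\}
\]
is accepted by a branching program of size at most $s^c\,n^{k-2}$. The program can be constructed from $s$ and $n$ in time $O((ns)^c)$.
\end{theorem}

\begin{proof}
We describe a procedure in which $s$ and $n$ are built in. It first computes and stores the profile of $x$. It then follows the run of $D$, keeping a current configuration $C$ that is never isolated. Initially all $k\geqslant 2$ heads are on cell $0$, so $C$ is critical. If $C$ is halting, the procedure gives its answer. Otherwise it updates $C$ as follows and repeats.
\begin{enumerate}
\item[(a)] Suppose $C$ is outer. Perform one step of $D$, which requires no letter of $x$. If the result is isolated, its head in the zone is on cell $s$, so its summary is part of the profile. Apply Lemma~\ref{lem:skip} to it.
\item[(b)] Suppose $C$ is critical. Perform one step of $D$, reading at most $k$ letters of $x$. If the result is isolated, compute its summary by reading $x$. Then apply Lemma~\ref{lem:skip} to it.
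\end{enumerate}
Each iteration either finds the correct answer or advances along the run. So the procedure accepts exactly when $D$ does.

The nodes of the procedure are the possible contents of its memory. It reads $x$ only while computing the profile and in case (b). At those moments, its memory consists of at most one critical configuration and $O(\log s)$ further bits. These bits include the profile and, in case (b), the transition just taken. By Lemma~\ref{lem:critical}, the number of reading nodes is $s^{O(1)}(n+s)^{k-2}$, which is $s^{O(1)}n^{k-2}$. Lemma~\ref{lem:return} gives the required program.

At all times the procedure uses $O(\log(ns))$ bits. Its nodes and their successors can therefore be listed in time $(ns)^{O(1)}$, with ill-formed memory contents sent to \emph{reject}. The time bound now also follows from Lemma~\ref{lem:return}.
\end{proof}

\subsection{Two Heads}

For $k=2$ the size bound does not depend on $n$. However large $n$ is, it can only select one of a small number of programs.

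\begin{theorem}\label{thm:lower}
No deterministic sensing two-head automaton accepts $\Decode$.
\end{theorem}

\begin{proof}
Let $d\geqslant 2$, $s=s_d<6^d$ and $\ell=2^{d-1}-1$. Assign to the $2\ell$ literals over $\ell$ Boolean variables distinct \emph{codes} in $\{0,1\}^d\setminus\{1^d\}$. For an assignment $y\in\{0,1\}^\ell$, let $x_y$ be the following table of depth $d$. It maps the code of each literal to its truth value under $y$, maps $1^d$ to $\lto$, and maps the one remaining word to $\ltf$.

For a set $G\subseteq\{0,1\}^\ell$, define $n_G$ by listing its blocks. The first block is $1^d$. Then, for each $g\in G$, come the codes of the $\ell$ literals true under $g$, followed by $1^d$. The last block is non-zero, so these are indeed the blocks of $n_G$.

The decoding of $n_G$ by $x_y$ consists of words $w_g\in\{\ltt,\ltf\}^\ell$, one for each $g\in G$, separated and surrounded by single letters $\lto$. We have $w_g=\ltt^\ell$ if and only if $g=y$. Hence
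\[
x_y\lta^{n_G}\in\Decode\quad\Longleftrightarrow\quad y\in G .
\]
As $n$ varies, the sets $\{x\in\Gamma^s\mid x\lta^n\in\Decode\}$ thus take at least $2^{2^\ell}$ values.

Suppose a deterministic sensing two-head automaton accepts $\Decode$. By Theorem~\ref{thm:program}, each of these sets is accepted by a program of size at most $s^c$, where $c$ does not depend on $d$ or $n$. By \eqref{eq:count}, there are at most $2^{s^{O(1)}}=2^{2^{O(d)}}$ such sets. This gives $2^{d-1}-1=\ell=O(d)$, which is false for large $d$.
\end{proof}

\section{The Higher Levels}\label{sec:higher}

\subsection{Nondeterminism}

Let $k\geqslant 3$. By Theorem~\ref{thm:program}, a deterministic automaton effectively retains about $(k-2)\log_2 n$ bits while it consults $x$. With lookups, a nondeterministic automaton retains almost $(k-1)\log_2 n$ bits. We use this memory to search for a satisfying assignment.

A formula $\varphi$ in conjunctive normal form (CNF), together with its number $v$ of variables, is written in some standard way over $\{\ltt,\ltf\}$ and padded with $\lto$ to length $2^d$. We regard the result as a table $x_\varphi$ of depth $d$.

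\begin{lemma}\label{lem:sat}
Let $k\geqslant 3$. There are integers $g$, $\gamma$, $c_0$ and a nondeterministic $k$-head automaton $N$ with the following properties, where $\beta=3\gamma$. First,
\[
\alpha=\frac{(k-2)\log_2\beta}{(k-1)g}<1 .
\]
Second, whenever $L\geqslant v/((k-1)g)$ and $L\geqslant c_0(d+\log_2 v)$, the automaton $N$ accepts $x_\varphi\lta^{\beta^L}$ if and only if $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
Fix a deterministic Turing machine $T$ that tries all assignments. It has an assignment tape of $v$ bits, and a work tape of $O(d+\log v)$ cells over a fixed alphabet. It is given $d$ in unary. It accesses the formula by writing some $u\in\{0,1\}^d$ on its work tape and asking for $x_\varphi(u)$.

The automaton has $k-1$ registers $r_1,\dots,r_{k-1}$, initially zero and always smaller than $n=\beta^L$. Their digits, in this order, form a ring of $(k-1)L$ cells. The ring is rotated by one cell as follows. Divide every register by $\beta$, keeping the remainders $\rho_1,\dots,\rho_{k-1}$ in the finite control. Add $\rho_{i+1}\,n/\beta$ to $r_i$ for each $i<k-1$. Finally add $\rho'\,n/\beta$ to $r_{k-1}$, where $\rho'$ is any digit chosen to replace $\rho_1$.

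The automaton can also look one cell ahead, by computing $r_1\bmod\beta^2$. It marks the first cell during the first rotation, so it knows when the ring is back in its initial position. It can thus simulate a Turing machine on the ring: head positions are marked, and each step takes a bounded number of full turns.

Between lookups all digits are smaller than $\gamma$. Each stores $g$ bits of the assignment tape, one cell of the work tape, and a fixed number of marks. The position of the assignment head within its group of $g$ bits is kept in the finite control. So we can take $\gamma=K2^g$ with $K$ independent of $g$. Then $\log_2\beta=g+O(1)$, and $\alpha<1$ for large $g$. For a suitable $c_0$, the assumptions on $L$ ensure that both tapes fit and that $L\geqslant\max(d,2)$.

To answer a request for $x_\varphi(u)$, the automaton brings the ring to its initial position and performs a lookup on $r_1$. By Lemma~\ref{lem:lookup}, this records $x_\varphi(u')$ for a guessed word $u'$. It also writes $u'$ on a separate track of the first $d$ cells, namely in the quotients of the digits by $\gamma$, and changes nothing else. The automaton compares $u'$ with $u$, aborts if they differ, and erases the track. One preliminary lookup, without comparison, supplies $d$ as the length of this track. The non-aborting runs thus simulate $T$ faithfully, and there is at least one such run.
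\end{proof}

The \emph{Strong Exponential Time Hypothesis} (SETH) \cite{ip} states that there is no $\eta>0$ such that, for every clause width $w$, satisfiability of $w$-CNF formulas with $V$ variables can be decided in time $O(2^{(1-\eta)V})$ on a random access machine. The next proof shares one precomputation among many restrictions of a formula, a familiar device in satisfiability algorithms (see for instance \cite{williams}).

\begin{theorem}\label{thm:seth}
Let $k\geqslant 3$. If every language in $\NFA{k}$ is accepted by a deterministic sensing $k$-head automaton, then SETH is false.
\end{theorem}

\begin{proof}
Let $D$ be such an automaton equivalent to the automaton $N$ of Lemma~\ref{lem:sat}. Let $c$ be its constant in Theorem~\ref{thm:program}. Fix $w$, and consider a $w$-CNF formula with a large number $V$ of variables and no repeated clauses.

Let $v=\lfloor V/(2c)\rfloor$. Assigning the other $V-v$ variables in all possible ways gives $2^{V-v}$ formulas with $v$ variables. They can all be written as tables of a common depth $d=O(\log V)$, hence of a common length $s=V^{O(1)}$. Let $L=\lceil v/((k-1)g)\rceil$ and $n=\beta^L$. For large $V$, Lemma~\ref{lem:sat} applies, and
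\[
n\leqslant n^{k-2}=O(2^{\alpha v}).
\]

Construct the program of Theorem~\ref{thm:program} for $s$ and $n$, once. This takes time $2^{V/2}V^{O(1)}$, and the program has size $2^{\alpha v}V^{O(1)}$. Run it on each of the $2^{V-v}$ tables, stopping any run that is longer than the size. The original formula is satisfiable if and only if one of these runs accepts. The total time is
\[
\bigl(2^{V/2}+2^{V-(1-\alpha)v}\bigr)V^{O(1)} .
\]
Neither $\alpha$ nor $c$ depends on $w$, so this contradicts SETH.
\end{proof}

\subsection{Alternation}

For alternating automata we can diagonalise, and no hypothesis is needed. Fix $k\geqslant 2$. For $\lambda\geqslant 1$, let
\[
p=\lambda^2,\qquad w_\lambda=\ltb^{\,p}\lta^{2^\lambda},\qquad m=p+2^\lambda+2 ,
\]
so that the tape holding $w_\lambda$ has cells $0,\dots,m-1$. We first use the known fact that deterministic heads move periodically inside blocks of equal letters (compare \cite{monien,petersen}).

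\begin{lemma}\label{lem:diagonal}
There is a deterministic one-tape Turing machine $T$ with the following property. For every deterministic sensing $k$-head automaton $D$ over $\{\lta,\ltb\}$, there are infinitely many $\lambda$ such that $T$, started on a blank tape of $\lambda^2$ cells, halts within $2^{(k-1)\lambda}\lambda^{O(1)}$ steps, and accepts if and only if $D$ does not accept $w_\lambda$. The implied constant may depend on $D$.
\end{lemma}

\begin{proof}
The machine computes $\lambda$ from the length of its tape. It reads the exponent of $2$ in $\lambda$ as the code of an automaton $D$, so that every automaton occurs for infinitely many $\lambda$. It then simulates $D$ on $w_\lambda$, with head positions in binary, and gives the opposite answer.

Call a configuration \emph{special} if some head does not scan $\lta$, or if two heads coincide. There are $O(p\,m^{k-1})$ special configurations, and the initial one is among them. The machine jumps from each special configuration to the next. If it visits more of them than exist, the run is infinite.

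To make a jump, it first simulates $|Q|+1$ steps. Suppose they reach no special or halting configuration. Then the sequence of states has become periodic, with a period $\pi\leqslant|Q|$, and it stays so until the next special configuration. Up to that moment, the head positions after $j\pi+t$ further steps are $P_t+j\Delta$, for $0\leqslant t<\pi$ and $j\geqslant 0$. The vectors $P_t$ and $\Delta$ are read off the cycle of states.

One head moves at a time, by one cell. So the next special configuration is the first in which a head is on cell $p$ or $m-1$, or two heads coincide. For each $t$, each of these conditions is a linear equation in $j$. The machine selects the earliest solution in non-negative integers. If there is none, the run is infinite.

A jump takes $\lambda^{O(1)}$ steps. The whole simulation uses $O(\lambda)$ cells, which fit on the tape for large $\lambda$.
\end{proof}

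We now verify the computation table of $T$ by alternation, as in \cite{cks}. The point is that $k$ heads suffice to index its entries.

\begin{theorem}\label{thm:alternation}
For every $k\geqslant 2$, some language in $\AFA{k}$ is accepted by no deterministic sensing $k$-head automaton.
\end{theorem}

\begin{proof}
Run the machine $T$ of Lemma~\ref{lem:diagonal} on cells $1,\dots,p$. Cells $0$ and $p+1$ hold a border symbol, which $T$ detects without entering them. We assume that after accepting, $T$ stays forever on a blank cell $1$ in its accepting state. Let $\Theta(t,j)$ be the content of cell $j$ at time $t$, together with the state if the head is there. For $t\geqslant 1$ and $1\leqslant j\leqslant p$, a fixed local rule determines $\Theta(t,j)$ from the three symbols $\Theta(t-1,j')$ with $|j'-j|\leqslant 1$.

We define an alternating automaton $A$ by its behaviour on the words $w_\lambda$. Its behaviour on other words is irrelevant. Write the position of head $1$ as $(p+2)y+j$ with $0\leqslant j\leqslant p+1$, and let $z_2,\dots,z_k$ be the positions of the other heads. These positions represent the pair $(t,j)$, where
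\[
t=z_2+z_3m+\dots+z_km^{k-2}+y\,m^{k-1}.
\]

\emph{Tests.} The conditions $y=0$, $j=0$, $j=1$ and $j=p+1$ can be decided by a deterministic routine that destroys the positions. Send head $2$ to cell $0$. Then move head $1$ to cell $0$, and for each of its moves advance head $2$ cyclically through the cells $0,\dots,p+1$. Cell $p+1$ is recognisable as the first $\lta$. Head $2$ ends on cell $j$, and it has wrapped around if and only if $y>0$. To use these tests without losing the positions, $A$ guesses their outcomes and branches universally. One branch checks the guess and the other continues. It can then also test whether $t=0$.

\emph{Decrementing $t>0$.} If some $z_i$ is positive, take the least such $i$, move head $i$ one cell left, and send heads $2,\dots,i-1$ to the right end-marker. Otherwise move head $1$ left by $p+2$ cells, measured with head $2$, and then send heads $2,\dots,k$ to the right end-marker.

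\emph{Verification.} To verify a claim $\Theta(t,j)=\zeta$, the automaton keeps $\zeta$ in its finite control. If $t=0$ or $j\in\{0,p+1\}$, the tests determine the correct symbol. Otherwise it guesses three symbols that the local rule maps to $\zeta$, and decrements $t$. It then universally chooses one of the three resulting claims and moves head $1$ accordingly. It rejects if this move would leave the tape. By induction on $t$, only true claims are accepted, and every true claim with $(p+2)(y+1)\leqslant m$ is accepted.

The automaton starts by guessing the positions of its heads and testing that $j=1$. It then verifies that $\Theta(t,1)$ is the accepting symbol. So $A$ agrees with $T$ whenever $T$ halts within
\[
\bigl(\lfloor m/(p+2)\rfloor-1\bigr)\,m^{k-1}=\Omega\bigl(2^{k\lambda}/\lambda^2\bigr)
\]
steps. By Lemma~\ref{lem:diagonal}, each deterministic sensing $k$-head automaton therefore disagrees with $A$ on some word $w_\lambda$.
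\end{proof}

\section{Conclusion}

The results above give the following theorem.

\begin{theorem}\label{thm:main}
Already over the binary alphabet:
\begin{enumerate}
\item $\DFA{2}\subsetneq\NFA{2}\cap\coNFA{2}$;
\item $\DFA{k}\subsetneq\AFA{k}$ for every $k\geqslant 2$;
\item under SETH, $\DFA{k}$ is strictly contained in each of $\NFA{k}$ and $\coNFA{k}$, for every $k\geqslant 3$.
\end{enumerate}
\end{theorem}

\begin{proof}
The class $\DFA{k}$ is closed under complement \cite{sipser}. So it is contained in $\coNFA{k}$, and it equals $\coNFA{k}$ only if it equals $\NFA{k}$. Over some finite alphabet, item 1 now follows from Proposition~\ref{prop:upper} and Theorem~\ref{thm:lower}, item 2 from Theorem~\ref{thm:alternation}, and item 3 from Theorem~\ref{thm:seth}.

To pass to the binary alphabet, encode letters by binary words of equal length. An automaton for a language yields one of the same kind for its encoding: it checks the format and then moves its heads block by block. Conversely, a deterministic automaton for the encoding yields one for the original language, by keeping the offset of each head within its block in the finite control.
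\end{proof}

The automaton of Proposition~\ref{prop:upper} can also make its guesses by tossing fair coins, and start again whenever it would abort. It then halts with probability $1$ and never errs. So for two heads, even zero-error randomisation without a time bound is stronger than determinism.

\subsection{The Logical View}

The microcosm $\mathfrak{m}_k$ acts on $\mathbb{Z}\times[0,1]^{\mathbb{N}}$ by translating the integer and permuting the first $k$ real coordinates. Its machines are finite graphings whose edges are realised by these maps.\footnote{As in the translations between machines and automata in \cite{seiller-nda}, the source of each edge is taken to be a whole vertex of the support.} Seiller's characterisations state that the predicates they compute are $\Pred{co-ndet}{k}=\coNFA{k}$ \cite{seiller-nda}, and $\Pred{det}{k}=\DFA{k}$ and $\Pred{ndet}{k}=\NFA{k}$ \cite{seiller-towards,seiller-prob}. Theorem~\ref{thm:main} then has the following consequence.

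\begin{corollary}
$\Pred{det}{2}\subsetneq\Pred{ndet}{2}\cap\Pred{co-ndet}{2}$.
\end{corollary}

The three classes coincide for $\mathfrak{m}_1$. Adding a single transposition to the microcosm is thus enough to make the deterministic submodel strictly less expressive.

\subsection{The Geometric View}

Both sides of this separation use the same group action, so it cannot come from an invariant of the action alone. The proof measures the size of a cross-section. The configurations on $x\lta^n$ fill a $k$-dimensional box, and the critical ones lie near a subset of codimension two. Given the profile of $x$, a deterministic computation needs no further access to $x$ between leaving this neighbourhood and returning to it. For $k=2$, the size of the neighbourhood does not grow with $n$. A nondeterministic computation can consult $x$ along a whole face of the box.

For $k\geqslant 3$ the cross-section grows with $n$, and counting programs no longer gives a contradiction. Removing the hypothesis from the third item of Theorem~\ref{thm:main} is the main problem left open.

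\end{document}
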